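# Optimal habitats in a rectangle: corner sets, straight strips and their complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the positive principal eigenvalue of the Neumann Laplacian in a rectangle $\Omega$, with weight $\mathbb 1_D-\beta\mathbb 1_{\Omega\setminus D}$, among sets $D$ of area $\delta$. This amounts to finding the best habitat for a population in a periodically fragmented plane. Simulations suggest that $D$ is a set gathered at a corner, a straight strip, or the complement of a corner set. We prove this for all admissible $(\beta,\delta)$ outside a compact set, and in particular for every area when $\beta$ is large. The proof rests on two limit problems, which we treat for all areas. When favorable and hostile resources balance, the limit is the search for the vortex patch of largest energy on a rectangular torus, and a curvature identity rules out curved strips. When $\beta\to\infty$ the limit is the spectral drop problem. We show that it has exactly three phases, and we find the exact area up to which spherical shapes are optimal.

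## 1. Introduction

This paper deals with the shape of the best habitat in a rectangle
$$\Omega=(0,L_1)\times(0,L_2),\qquad L_1\le L_2 .$$
In the diffusive logistic model, a population with growth rate $1$ in $D\subset\Omega$ and $-\beta$ outside $D$ survives exactly when its diffusion coefficient is less than $1/\lambda(\beta,D)$, where $\lambda(\beta,D)$ is the following eigenvalue.

**Definition 1.1.** Let $\mathcal P=\{(\beta,\delta):\beta>0,\ 0<\delta<\beta|\Omega|/(1+\beta)\}$. For $(\beta,\delta)\in\mathcal P$ and $|D|=\delta$ we set
$$\lambda(\beta,D)=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in H^1(\Omega),\ \int_Du^2-\beta\int_{\Omega\setminus D}u^2=1\Big\}.$$
An *optimal habitat* is a set achieving $\Lambda(\beta,\delta)=\min_{|D|=\delta}\lambda(\beta,D)$.

By reflection, this is also the problem of the best periodic environment, raised by Berestycki, Hamel and Roques [3]. Up to reflections, optimal habitats are *monotone*: $\mathbb 1_D$ is nonincreasing in both variables [3, 12]. The computations of Roques and Hamel [19] and of Kao, Lou and Yanagida [10] suggest much more, namely that only the following shapes occur.

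**Definition 1.2.** A *corner set* is a monotone set whose closure meets neither $\{x=L_1\}$ nor $\{y=L_2\}$. A *strip* is a set $(0,L_1)\times(0,h)$. We use the same names for the images of these sets under the symmetries of $\Omega$, and we ignore null sets.

Optimal corner sets were once expected to be quarters of a disk. Lamboley, Laurain, Nadin and Privat [12] showed that they never are. Mazzoleni, Pellacci and Verzini [16] recovered the quarter of a disk in the limit $\beta\to\infty$, for $\delta<L_1^2/\pi$. For fixed $\beta$ and $\delta\to0$, optimal habitats are nearly spherical corner sets [21]; see [8] for smooth boxes. These asymptotic results concern small areas.

For general areas the difficulty is the *curved strip*, a monotone set whose interface joins two opposite sides without being straight. First order conditions cannot exclude it. In both limit problems below, curved critical strips bifurcate from the straight ones (see [20], and [18] for numerical evidence). Our main result excludes them from optimality in every asymptotic regime.

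**Theorem 1.3.** *For every rectangle $\Omega$ there is a compact set $\mathcal K\subset\mathcal P$ such that, if $(\beta,\delta)\in\mathcal P\setminus\mathcal K$, every optimal habitat is a corner set, a strip, or the complement of a corner set.*

The strips in this statement are exactly straight, at finite values of the parameters.

Apart from $\delta\to0$ and $\delta\to|\Omega|$, one can leave $\mathcal P$ in two ways. The first is to let the mean growth rate tend to zero, that is, $\delta\to\beta|\Omega|/(1+\beta)$. This leads to the following problem.

**Definition 1.4.** For $D\subset\Omega$ with $\theta=|D|/|\Omega|\in(0,1)$, let $\psi_D$ be the solution with zero mean of
$$-\Delta\psi_D=\mathbb 1_D-\theta\ \text{ in }\Omega,\qquad\partial_\nu\psi_D=0\ \text{ on }\partial\Omega .$$
The *balanced problem* is to maximize $\mathcal E(D)=\int_\Omega|\nabla\psi_D|^2$ for fixed $\theta$.

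The same problem governs the maximization of the total population for large diffusion [15]. After reflection, $\mathcal E$ is proportional to the kinetic energy of the periodic incompressible flow with vorticity $\mathbb 1_D-\theta$.

**Theorem 1.5.** *Let $0<\theta<1$. Every maximizer of the balanced problem is one of the following:*

- *a strip;*
- *a corner set, and then $\theta<1/2$;*
- *the complement of a corner set, and then $\theta>1/2$.*

*Its interface is a smooth arc. Equivalently, a vortex patch of largest energy and given area on a rectangular torus is a straight band, or else the smaller of its two phases is a smooth topological disk.*

The key is an exact formula, Proposition 3.3. For any smooth critical set, the second variations along two explicit deformations built from the curvature add up to a multiple of $(1-2\theta)$ times the total curvature of the interface. On a curved strip the total curvature vanishes, and one of the two deformations increases $\mathcal E$.

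The second way to leave $\mathcal P$ is $\beta\to\infty$. As shown in [16], the limit is the spectral drop problem of Buttazzo and Velichkov [4].

**Definition 1.6.** For $0<\delta<|\Omega|$ let
$$M(\delta)=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in H^1(\Omega),\ \int_\Omega u^2=1,\ |\{u\ne0\}|\le\delta\Big\}.$$
An *optimal drop* is the set $\{u>0\}$, where $u$ is a nonnegative minimizer.

It is observed in [16] that the isoperimetric threshold $L_1^2/\pi$ need not be the spectral one. We find the latter, along with the other phases. Let $j=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

**Theorem 1.7.** *Let $\delta_1=\pi L_1^2/j^2$. There is $\delta_2$, with $\delta_1<|\Omega|-\frac\pi8L_1^2\le\delta_2<|\Omega|$, such that:*

- *for $\delta<\delta_1$ the optimal drops are the quarters of a disk centered at a vertex;*
- *for $\delta_1<\delta<\delta_2$ the optimal drops are the strips;*
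- *for $\delta>\delta_2$ every optimal drop is the complement of a corner set.*

*At $\delta_1$ the optimal drops are the quarters of a disk and the strips. At $\delta_2$ the strips are optimal, and any other optimal drop is the complement of a corner set.*

These phases persist for finite $\beta$.

**Corollary 1.8.** *For every $\varepsilon>0$ there is $\beta_\varepsilon$ with the following property. If $(\beta,\delta)\in\mathcal P$ and $\beta>\beta_\varepsilon$, every optimal habitat is a corner set when $\delta<\delta_1-\varepsilon$, a strip when $\delta_1+\varepsilon<\delta<\delta_2-\varepsilon$, and the complement of a corner set when $\delta>\delta_2+\varepsilon$.*

Two questions remain open. The set $\mathcal K$ comes from a compactness argument, and we do not prove that it can be taken empty. Nor do we prove that the corner sets are convex.

**Plan of the paper.** Section 2 collects background material. Theorem 1.5 is proved in Section 3 and Theorem 1.7 in Section 4. Section 5 returns to finite parameters and proves Theorem 1.3 and Corollary 1.8.

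**Notation.**

- $P_1=(L_1,0)$, $P_2=(0,L_2)$ and $k=\pi/L_1$. We use that $5.78<j^2<5.79$.
- Sets and functions on $\Omega$ are extended to $\mathbb T=\mathbb R^2/(2L_1\mathbb Z\times2L_2\mathbb Z)$ evenly in $x$ and $y$.
- $\Sigma$ is the relative boundary of $D$. Its outer normal is $\nu=(\nu_x,\nu_y)=(\cos\vartheta,\sin\vartheta)$ and its tangent is $\tau=(-\sin\vartheta,\cos\vartheta)$. The curvature is $\kappa=\partial_s\vartheta$, where $s$ is arclength.
- If $D$ is monotone and $\Sigma$ is smooth in $\mathbb T$ and avoids the vertices, the integral of $\kappa$ over $\Sigma\cap\Omega$ is $\pi/2$ for a corner set, $-\pi/2$ for its complement, and $0$ if $\Sigma$ joins opposite sides.

## 2. Preliminaries and background

### 2.1. The optimal survival threshold problem

**Theorem 2.1** ([14]; [3], [12, Proposition 5]). *Let $(\beta,\delta)\in\mathcal P$. Optimal habitats exist. If $D$ is one and $u>0$ is its eigenfunction, then $u\in W^{2,q}(\mathbb T)$ for all $q<\infty$, the level sets of $u$ are null, and $D=\{u>t\}$ for some $t>0$. Up to reflections, $u$ is nonincreasing in $x$ and in $y$.*

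Thus $D$ is a corner set if $u(P_1),u(P_2)<t$, and the complement of a corner set if $u(P_1),u(P_2)>t$.

Write $\lambda=\Lambda(\beta,\delta)$, $b=\beta\lambda$ and $V=\lambda+b$. Then
$$-\Delta u+V\mathbb 1_{\Omega\setminus D}\,u=\lambda u, \tag{2.1}$$
and the optimality of $D$ reads
$$\int_\Omega|\nabla\phi|^2+V\int_{\Omega\setminus E}\phi^2\ge\lambda\int_\Omega\phi^2\qquad\text{whenever }|E|=\delta,\ \phi\in H^1(\Omega). \tag{2.2}$$
In particular $\lambda\le M(\delta)$.

Testing (2.1) with $\zeta(x)^2\min(u,t)$, for smooth $\zeta$, gives
$$\int_{\Omega\setminus D}\zeta^2\big(|\nabla u|^2+bu^2\big)\le t\Big(\lambda\int_D\zeta^2u+2\int_\Omega|\zeta\zeta'u_x|\Big). \tag{2.3}$$
On the other hand, a one-dimensional minimization shows that
$$\int_{\{y:\,u(x,y)<t\}}(u_y^2+bu^2)\,dy\ge t^2\sqrt b\,\tanh\frac{\sqrt bL_2}{2}\qquad\text{if }u(x,0)\ge t\ge u(x,L_2/2). \tag{2.4}$$
Both estimates have counterparts with $x$ and $y$ exchanged.

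### 2.2. The spectral drop problem

Comparing with a quarter of a disk if $\delta\le\delta_1$, and with a strip if $\delta\ge\delta_1$, we get
$$M(\delta)\le M_0(\delta):=\min\Big\{\frac{\pi j^2}{4\delta},\frac{\pi^2L_1^2}{4\delta^2}\Big\}. \tag{2.5}$$

Let $D=\{u>0\}$ be an optimal drop and $\lambda=M(\delta)$. By Steiner symmetrization in $x$ and $y$, the extension of $D$ minimizes the first Dirichlet eigenvalue among all subsets of $\mathbb T$ of area at most $4\delta$. By Lamboley and Sicbaldi [13, Theorem 1.2 and Section 3], such a minimizer saturates the area constraint and is an open set with smooth boundary. It is connected, since otherwise one component would be a minimizer of smaller area. By Hadamard's formula $|\nabla u|$ is constant on $\Sigma$, and we normalize $u$ so that this constant is $1$.

The second variation (compare [5]) is expressed by
$$Q(\phi)=\int_D\big(|\nabla\phi|^2-\lambda|\phi|^2\big)+\int_\Sigma\kappa|\phi|^2 .$$
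In the rest of this section the integrals are taken in $\mathbb T$. For even functions they may be taken in $\Omega$ instead.

**Lemma 2.2.** *Extend $u$ smoothly to a small neighborhood of $\overline D$, and let $\phi$ be smooth and real. Set $u_\varepsilon=(u+\varepsilon\phi)^+$ and $D_\varepsilon=\{u_\varepsilon>0\}$. Then $|D_\varepsilon|=|D|+\varepsilon\int_\Sigma\phi+O(\varepsilon^2)$ and*
$$\int\big(|\nabla u_\varepsilon|^2-\lambda u_\varepsilon^2\big)+|D_\varepsilon|-|D|=\varepsilon^2Q(\phi)+O(\varepsilon^3). \tag{2.6}$$
*Moreover $Q(\phi)\ge0$ for all $\phi\in H^1(D;\mathbb C)$ with $\int_\Sigma\phi=0$. If equality holds, then $\Delta\phi+\lambda\phi=0$ in $D$ and $\partial_\nu\phi+\kappa\phi$ is constant on $\Sigma$.*

*Proof.* The boundary conditions and the equation give
$$D^2u=\kappa(\nu\otimes\nu-\tau\otimes\tau)\quad\text{on }\Sigma. \tag{2.7}$$
Hence $g:=|\nabla u_\varepsilon|=1-\varepsilon(\partial_\nu\phi+\kappa\phi)+O(\varepsilon^2)$ on $\partial D_\varepsilon$, which moves with normal velocity $\phi/g$. The derivative in $\varepsilon$ of the left side of (2.6) is
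$$-2\int_{D_\varepsilon}\phi(\Delta+\lambda)u_\varepsilon+\int_{\partial D_\varepsilon}\phi\Big(\frac1g-g\Big)=2\varepsilon Q(\phi)+O(\varepsilon^2).$$
This proves both expansions.

If $\int_\Sigma\phi=0$, we add to $\phi$ a constant of order $\varepsilon$ so that $|D_\varepsilon|=|D|$. Minimality then gives $Q(\phi)\ge0$, and this extends by density and to complex $\phi$. The last statement is the Euler–Lagrange equation of $Q$ under the constraint. ∎

**Lemma 2.3.** *Up to reflections, $u$ is nonincreasing in $x$ and $y$ in $\Omega$. The function $M$ is continuous and strictly decreasing from $+\infty$ to $0$.*

*Proof.* By (2.7), $u_x$ and $u_y$ satisfy
$$\Delta\phi+\lambda\phi=0\ \text{ in }D,\qquad\partial_\nu\phi+\kappa\phi=0\ \text{ on }\Sigma. \tag{2.8}$$
Since $u_x=0$ for $x\in\{0,L_1\}$, the form $Q$ vanishes on the span of the two functions $(u_x)^\pm\mathbb 1_{\{0<x<L_1\}}$. If both were nontrivial, a nontrivial combination would have zero mean on $\Sigma$. It would be analytic in $D$ by Lemma 2.2, and it vanishes on half of $D$, a contradiction. The same applies to $u_y$.

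Rellich's theorem shows that $M$ is lower semicontinuous and that $M(0^+)=+\infty$. The choice $\phi=1$ in (2.6) gives upper semicontinuity and strict monotonicity. Finally $M(|\Omega|^-)=0$, because points have zero capacity. ∎

## 3. Optimal shapes in the balanced problem

### 3.1. Optimality conditions

We define $\psi_\rho$ and $\mathcal E(\rho)$ for densities $0\le\rho\le1$ as we did for sets. Weak-$*$ convergence of $\rho$ implies $C^1$ convergence of $\psi_\rho$, so maximizers exist. We call $\rho$ a *local maximizer* if it maximizes $\mathcal E$ among the densities of the same mass whose potential is $C^1$-close to $\psi_\rho$. For $f$ with zero mean let
$$\|f\|_*^2=\sup_{\phi\in H^1(\Omega)}\int_\Omega\big(2f\phi-|\nabla\phi|^2\big).$$

Let $G_N$ and $G_D$ be the Neumann and Dirichlet Green functions of $\Omega$. Given $D$, write $\psi=\psi_D$ and $p=|\nabla\psi|$ on $\Sigma$, and set
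$$\mathcal Q_N(v)=\int_\Sigma pv^2-\iint_{\Sigma\times\Sigma}G_N\,v\otimes v,\qquad\mathcal Q_D(v)=\int_\Sigma pv^2-\iint_{\Sigma\times\Sigma}G_D\,v\otimes v .$$

We say that $D$ is a *regular critical set* if $D=\{\psi>t\}$ for some $t$ and $\nabla\psi\ne0$ on $\{\psi=t\}\subset\mathbb T$. In this case $\Sigma$ is smooth and $\psi$ is smooth up to $\Sigma$ from each side, by the hodograph method [11]. By symmetry $\Sigma$ avoids the vertices and meets the sides orthogonally.

**Lemma 3.1.** *A local maximizer is the indicator of a set $D=\{\psi>t\}$, and $\{\psi=t\}$ is null. If $f$ has zero mean, is small in $L^1$, and $0\le\mathbb 1_D+f\le1$, then*
$$\|f\|_*^2\le2\int_\Omega|\psi-t|\,|f|. \tag{3.1}$$
*If $D$ is also regular, then $\mathcal Q_N(v)\ge0$ for all smooth $v$ with $\int_\Sigma v=0$.*

*Proof.* For $f$ with zero mean, $\mathcal E(\rho+f)=\mathcal E(\rho)+2\int\psi_\rho f+\|f\|_*^2$. So $\rho$ maximizes the linear functional $\int\psi_\rho\,\cdot$, and for some $t$ it equals $1$ where $\psi_\rho>t$ and $0$ where $\psi_\rho<t$. Almost everywhere on $\{\psi_\rho=t\}$ the equation gives $\rho=\theta$. This set is therefore null, since otherwise a small $f$ supported in it would increase $\mathcal E$. Now (3.1) follows from the same expansion.

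For the last claim, move $\Sigma$ in the normal direction by $\varepsilon v+O(\varepsilon^2)$, keeping the area fixed, and let $f$ be the change of the indicator. Then $f/\varepsilon$ converges weakly to the measure $v\,ds$, while the right side of (3.1) is $\varepsilon^2\int_\Sigma pv^2+o(\varepsilon^2)$. We conclude by the lower semicontinuity of $\|\cdot\|_*$. ∎

The second half of the next proof adapts the instability of cross singularities found by Monneau and Weiss [17]; see also [6, 7].

**Lemma 3.2.** *Up to reflections, every maximizer is monotone. It is a regular critical set.*

*Proof.* The Green function of $\mathbb T$ is strictly decreasing in $x\in(0,L_1)$ for each $y$, as one sees by integrating the heat kernel in time. We use the Riesz inequality on the circle [1]. It states that, for a kernel that strictly decreases with distance, two sets of given lengths, neither null nor full, have maximal interaction exactly when they are concentric arcs. Applied to pairs of horizontal slices, and then to vertical ones, it shows that maximizers are monotone up to reflections. It also shows that the maximizers on $\mathbb T$ are the translates of the extensions of those in $\Omega$.

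If $\mathbb 1_D$ depends on one variable only, regularity follows by direct computation. Otherwise $-\partial_x\mathbb 1_D$ and $-\partial_y\mathbb 1_D$ are nonzero nonnegative measures in $\Omega$, and the strong maximum principle gives
$$\psi_x<0\ \text{ for }0<x<L_1,\qquad\psi_y<0\ \text{ for }0<y<L_2. \tag{3.2}$$
Thus the only critical points of $\psi$ are the vertices. Two of them are its maximum and minimum, which are not at level $t$.

Suppose that $\psi(P_1)=t$; the case of $P_2$ is the same. By (3.2), each small quarter circle of radius $\varrho$ about $P_1$ contains a point where $\psi=t$. Since $\Delta\psi$ is bounded, $|\nabla\psi|\le C\varrho|\log\varrho|$ on this circle. Hence, for small $r$,
$$\big|\{|\psi-t|<r^2\}\cap B_{\sqrt r}(P_1)\big|\ge c\int_r^{\sqrt r}\frac{r^2\,d\varrho}{\varrho|\log\varrho|}\ge c'r^2 .$$
So this set contains a subset $A$ of area $m=c'r^2/2$ that lies in a single phase. In the other phase choose a thin layer $A'$ of area $m$ along a fixed interior arc of $\Sigma$, so that $|\psi-t|\le Cm$ on $A'$. Apply (3.1) to $f=\pm(\mathbb 1_A-\mathbb 1_{A'})$. The right side is at most $Cm^2$. A logarithmic cutoff around $P_1$ shows that the left side is at least $cm^2|\log r|$. This is impossible for small $r$. ∎

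### 3.2. A curvature identity

**Proposition 3.3.** *Let $D$ be a regular critical set. Then $\int_\Sigma\kappa\cos2\vartheta=0$ and*
$$\mathcal Q_N(\kappa\cos2\vartheta)+\mathcal Q_D(\kappa\sin2\vartheta)=\frac{1-2\theta}{4}\int_\Sigma\kappa . \tag{3.3}$$

*Proof.* The first claim holds because $\kappa\cos2\vartheta=\frac12\partial_s\sin2\vartheta$ and $\sin2\vartheta=0$ where $\Sigma$ meets $\partial\Omega$.

For (3.3) we work in $\mathbb T$, write $\widetilde\Sigma$ for the extended interface, and identify $\nu$ with $e^{i\vartheta}$. Brackets denote the trace from $D$ minus the trace from outside. The function $\omega=-\Delta\psi$ is constant in each phase, with $[\omega]=1$ and $[\omega^2]=1-2\theta$. Therefore
$$H=\psi_{xx}-\psi_{yy}-2i\psi_{xy}$$
is holomorphic in each phase. Let $F$ be its complex derivative, taken in each phase separately. We compute $\int_{\mathbb T}|F|^2$ in two ways.

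Differentiating $\nabla\psi=-p\nu$ along the interface, we find on either side
$$\psi_{\tau\tau}=-p\kappa,\qquad\psi_{\nu\tau}=-\partial_sp,\qquad\psi_{\nu\nu}=p\kappa-\omega .$$
Hence
$$H=\bar\nu^2Z,\qquad Z=2p\kappa-\omega+2i\partial_sp. \tag{3.4}$$
Stokes' formula in the two phases gives
$$\int_{\mathbb T}|F|^2=\frac1{2i}\int_{\widetilde\Sigma}\big[\bar H\,\partial_sH\big]=-\int_{\widetilde\Sigma}\kappa\big[|Z|^2\big]+\frac1{2i}\int_{\widetilde\Sigma}\big[\bar Z\,\partial_sZ\big].$$
The function $\partial_sZ$ has no jump and $[Z]=-1$, so the last integral is zero. Moreover $[|Z|^2]=-4p\kappa+1-2\theta$. Since $\widetilde\Sigma$ consists of four copies of $\Sigma$,
$$\int_{\mathbb T}|F|^2=16\int_\Sigma p\kappa^2-4(1-2\theta)\int_\Sigma\kappa. \tag{3.5}$$

Next, (3.4) gives $[H]=-\bar\nu^2$. Differentiating in the direction $\tau=i\nu$ we get $[F]=2\kappa\bar\nu^3$. Thus, as distributions on $\mathbb T$,
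$$(\partial_x+i\partial_y)F=-[F]\,\nu\,ds=-2\kappa(\cos2\vartheta-i\sin2\vartheta)\,ds .$$
The function $F$ is odd under $(x,y)\mapsto(-x,-y)$, so it has zero mean. By Plancherel's theorem, $\int_{\mathbb T}|F|^2$ equals the squared $\dot H^{-1}(\mathbb T)$ norm of the measure on the right. The real part of this measure is even in both variables, and its imaginary part is odd in both. Consequently, with $v_1=\kappa\cos2\vartheta$ and $v_2=\kappa\sin2\vartheta$,
$$\int_{\mathbb T}|F|^2=16\iint_{\Sigma\times\Sigma}\big(G_N\,v_1\otimes v_1+G_D\,v_2\otimes v_2\big).$$
Since $v_1^2+v_2^2=\kappa^2$, comparison with (3.5) gives (3.3). ∎

**Corollary 3.4.** *Let $D$ be a regular local maximizer whose interface is a single arc, with $\nu_y>0$ on $\Sigma\cap\Omega$. Then either $\Sigma$ is straight or $(1-2\theta)\int_\Sigma\kappa>0$.*

*Proof.* Let $G$ be the Green function with Dirichlet conditions on the horizontal sides and Neumann conditions on the vertical ones. Then $0<G_D<G$ inside $\Omega$. Differentiating the equation of $\psi$ in $y$ gives
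$$\int_\Sigma G(\cdot,z)\nu_y(z)\,ds(z)=-\psi_y=p\nu_y\quad\text{on }\Sigma .$$
By Schur's test with the weight $\nu_y$, we have $\iint G\,|v|\otimes|v|\le\int_\Sigma pv^2$. Hence $\mathcal Q_D(v)>0$ for every $v\not\equiv0$.

If $\Sigma$ is not straight, then $\kappa\sin2\vartheta=-\frac12\partial_s\cos2\vartheta$ does not vanish identically. The second term of (3.3) is then positive, and the first is nonnegative by Lemma 3.1. ∎

*Proof of Theorem 1.5.* By Lemma 3.2, a maximizer is monotone and regular. If its interface is not straight, (3.2) lets us apply Corollary 3.4. So either $\int_\Sigma\kappa=\pi/2$ and $\theta<1/2$, or $\int_\Sigma\kappa=-\pi/2$ and $\theta>1/2$.

If the interface is straight, it is horizontal or vertical. Then $\mathcal E$ equals $\frac13\theta^2(1-\theta)^2|\Omega|$ times $L_2^2$ or $L_1^2$, respectively, so the interface is parallel to a shortest side. The statement on the torus follows from the first paragraph of the proof of Lemma 3.2. ∎

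### 3.3. Optimal strips are nondegenerate

For the strip $S_h=(0,L_1)\times(0,h)$, separation of variables gives $\mathcal Q_N(\cos kx)=\frac{L_1}2\big(p(h)-\Gamma(h)\big)$, where
$$p(h)=\frac{h(L_2-h)}{L_2},\qquad\Gamma(h)=\frac{\cosh kL_2+\cosh k(L_2-2h)}{2k\sinh kL_2}.$$
It also gives
$$\int_{\{y=h\}}\phi^2\le\Gamma(h)\int_\Omega|\nabla\phi|^2\qquad\text{if }\phi=0\text{ on the vertical sides}. \tag{3.6}$$

**Lemma 3.5.** *If $S_h$ is a maximizer, then $\Gamma(h)<p(h)$.*

*Proof.* We know that $p(h)\ge\Gamma(h)$; suppose that equality holds. The function $p-\Gamma$ is symmetric about $L_2/2$ and strictly increasing on $(0,L_2/2]$. It is positive at $L_2/2$, because $a\tanh a>1$ for $a=kL_2/2\ge\pi/2$. Hence it changes sign at $h$.

Let $\mathcal U$ be the weak-$*$ compact set of densities with $\|\psi_\rho-\psi_{S_h}\|_{C^1}\le r$. If $r$ is small, a local maximizer in $\mathcal U$ with mass close to $|S_h|$ is regular, and its interface is a graph over $[0,L_1]$ with $\nu_y>0$. By Corollary 3.4 it is a strip $S_{h'}$. In particular $S_h$ is the only maximizer of mass $|S_h|$ in $\mathcal U$.

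For $h'$ near $h$, let $\rho'$ maximize $\mathcal E$ among the densities in $\mathcal U$ of mass $|S_{h'}|$. Then $\mathcal E(\rho')\ge\mathcal E(S_{h'})$, so $\rho'$ converges weakly-$*$ to $\mathbb 1_{S_h}$ as $h'\to h$. For $h'$ close to $h$ the constraint defining $\mathcal U$ is therefore inactive, and $\rho'$ is a local maximizer. Thus $\rho'=\mathbb 1_{S_{h'}}$, and $p(h')\ge\Gamma(h')$ by Lemma 3.1. This contradicts the change of sign. ∎

## 4. The three phases of the spectral drop problem

In this section $D=\{u>0\}$ is a monotone optimal drop, $\lambda=M(\delta)$, $|\nabla u|=1$ on $\Sigma$, and $N=\int_\Omega u^2$. We test $Q$ with plane waves, an idea that goes back to Friedlander's comparison of Dirichlet and Neumann eigenvalues [9].

**Lemma 4.1.** *If $D$ is not the complement of a corner set, then it is a quarter of a disk centered at a vertex or a strip, and $M(\delta)=M_0(\delta)$.*

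*Proof.* By assumption $u$ vanishes at $P_1$ or at $P_2$. If it vanishes at both, the extension of $D$ lies in the open cell $(-L_1,L_1)\times(-L_2,L_2)$. By (2.5) and the equality case of the planar Faber–Krahn inequality it is a disk, centered at the origin by symmetry.

Suppose that $u(P_1)>0=u(P_2)$; the remaining case is symmetric. Then $W=e^{i\sqrt\lambda y}$, $|y|<L_2$, is well defined on the extension of $D$, and it solves $\Delta W+\lambda W=0$. Working in $\mathbb T$, Green's formula for $W$ and $u$ gives $\int_\Sigma W=0$. Moreover $Q(W)=\int_\Sigma\kappa=0$. By Lemma 2.2 there is a constant $c$ such that
$$\kappa+i\sqrt\lambda\,\nu_y=c\,e^{-i\sqrt\lambda y}\quad\text{on }\Sigma .$$
Differentiating along $\Sigma$ and taking imaginary parts, we get $\kappa\tau_y=-\kappa\tau_y$. So $\partial_s\nu_y=\kappa\tau_y=0$, and $\Sigma$ is horizontal. By (2.5), a straight interface must be parallel to a shortest side, and in all cases $M=M_0$. ∎

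From now on the integrals are taken in $\Omega$.

**Lemma 4.2.** *If $D$ is the complement of a corner set, then $\sqrt\lambda\,L_1<7\pi/8$.*

*Proof.* Rescale so that $\lambda=1$ and $\Omega=(0,l_1)\times(0,l_2)$, keeping $|\nabla u|=1$ on $\Sigma$. The monotone arc $\Sigma$ joins points $(l_1,l_2-d_2)$ and $(l_1-d_1,l_2)$. Its length $\ell$ satisfies $\max(d_1,d_2)\le\ell\le d_1+d_2$.

We first bound $l_2$. Since $D$ strictly contains both $\{y<l_2-d_2\}$ and $\{x<l_1-d_1\}$, we have $l_i-d_i<\pi/2$. With $z=(x,y)$, the Pohozaev identity reads
$$2N=\int_\Sigma z\cdot\nu-l_1\int_{\{x=l_1\}}(u_y^2-u^2)-l_2\int_{\{y=l_2\}}(u_x^2-u^2).$$
The last two integrals are nonnegative by the one-dimensional Poincaré inequality, and $\int_\Sigma z\cdot\nu\le2|D|$. So $N\le|D|$, and by (2.5)
$$\ell=\int_Du\le\sqrt{|D|N}\le|D|\le\frac{\pi j^2}4 .$$
Therefore $l_2<\pi/2+\pi j^2/4<2\pi$.

Now let
$$U_0=\int_0^{l_1}u(x,0)\,dx,\qquad U_1=\int_0^{l_1}u(x,l_2)\,dx,\qquad X=e^{il_2}U_0-U_1,\qquad W=e^{i(l_2-y)} .$$
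Green's formula gives $\int_\Sigma W=-iX$, and $\int_\Sigma u_y=-d_1$. Also $Q(W)=\int_\Sigma\kappa=-\pi/2$, and $Q(u_y)=0$ by (2.8). Using (2.8) again, together with $u_{yy}=-u-u_{xx}$ and $u_x(l_1-d_1,l_2)=-1$, we find the mixed term
$$Q(W,u_y)=\int_0^{l_1-d_1}u_{yy}(x,l_2)\,dx-e^{il_2}\int_0^{l_1}u_{yy}(x,0)\,dx=1+X .$$
The function $\phi=W-iXu_y/d_1$ has zero mean on $\Sigma$. Lemma 2.2, applied to its even extension, gives
$$0\le Q(\phi)=-\frac\pi2+\frac{2\operatorname{Im}X}{d_1},\qquad\text{that is,}\qquad U_0\sin l_2\ge\frac\pi4d_1 .$$
In particular $l_2<\pi$.

We may assume $l_1\ge\pi/2$. Then $\cos l_2\le0$, so $U_0\le|X|\le\ell$, and $\ell\sin l_2\ge\pi d_1/4$. Exchanging the variables gives $\ell\sin l_1\ge\pi d_2/4$. Adding, we obtain $2\sin l_1\ge\sin l_1+\sin l_2\ge\pi/4$. Hence $l_1\le\pi-\arcsin(\pi/8)<7\pi/8$. ∎

The next lemma is a differential inequality for the profile, in the spirit of Bavard and Pansu [2].

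**Lemma 4.3.** *If $D$ is the complement of a corner set, there is $c>0$ such that, for small $|a|$,*
$$M(\delta+a)^{-1/2}\ge M(\delta)^{-1/2}+\frac{a}{2\lambda^{3/2}N}+ca^2 .$$

*Proof.* The length of $\Sigma$ satisfies
$$\ell=\lambda\int_Du,\qquad\ell^2\le\lambda^2\delta N. \tag{4.1}$$
Take $\phi=1$ in (2.6), and choose $\varepsilon=a/\ell+O(a^2)$ so that $|D_\varepsilon|=\delta+a$. We have $Q(1)=-\lambda\delta-\pi/2$ and $\int u_\varepsilon^2=N+2a/\lambda+O(a^2)$. With $\sigma=a/(\lambda N)$, this and (4.1) give
$$\frac{M(\delta+a)}\lambda\le1-\sigma+\Big(2+\frac{\lambda NQ(1)}{\ell^2}\Big)\sigma^2+O(\sigma^3)\le1-\sigma+\Big(1-\frac\pi{2\lambda\delta}\Big)\sigma^2+O(\sigma^3).$$
Therefore
$$\Big(\frac{M(\delta+a)}\lambda\Big)^{-1/2}\ge1+\frac\sigma2+\Big(\frac\pi{4\lambda\delta}-\frac18\Big)\sigma^2+O(\sigma^3).$$
By (2.5), the coefficient of $\sigma^2$ is at least $j^{-2}-1/8>0$. ∎

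*Proof of Theorem 1.7.* By Lemma 2.3 there is $\delta'$ with $M(\delta')=(7\pi/(8L_1))^2$. For $\delta\le\delta'$, Lemmas 4.1 and 4.2 show that $M=M_0$ and that optimal drops are quarters of a disk or strips. Since $L_1\sqrt{M_0(\delta_1)}=j^2/2>7\pi/8$, we have $\delta'>\delta_1$. This settles the range $\delta\le\delta_1$.

On $[\delta_1,|\Omega|)$ consider
$$g(\delta)=M(\delta)^{-1/2}-\frac{2\delta}{\pi L_1}\ge0 .$$
This continuous function vanishes on $[\delta_1,\delta']$ and tends to $+\infty$ at $|\Omega|$. Where $g>0$, every optimal drop is the complement of a corner set, by Lemma 4.1. Where such a drop exists, $g$ has no local maximum, by Lemma 4.3. So $g$ has no positive local maximum, and hence it is nondecreasing.

Let $\delta_2$ be the last zero of $g$. Every point of $(\delta_1,\delta_2)$ is a local maximum of $g$, so only strips are optimal there. The statements for $\delta\ge\delta_2$ follow from Lemma 4.1.

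It remains to bound $\delta_2$. Let $\delta>\delta_2$. Since $g$ is nondecreasing, Lemma 4.3 with $a<0$ gives $N\le\pi L_1/(4\lambda^{3/2})$. By (4.1) and (2.5), $\ell^2\le\pi^2L_1^2/8$. The isoperimetric inequality in a quadrant then gives $|\Omega|-\delta\le\ell^2/\pi\le\pi L_1^2/8$. Finally $1-\pi/8>\pi/j^2$, so $|\Omega|-\pi L_1^2/8>\delta_1$. ∎

## 5. Asymptotic analysis of the survival threshold

Throughout this section $(\beta_n,\delta_n)\in\mathcal P$, and $D_n=\{u_n>t_n\}$ is a monotone optimal habitat, with $\lambda_n,b_n,V_n$ as in Section 2.1. We pass to subsequences without saying so. The *shape* of a set is one of the three alternatives in Theorem 1.3.

### 5.1. Nearly balanced resources

**Proposition 5.1.** *Let $\beta_n\to\beta\in(0,\infty)$ and $\theta_n:=\delta_n/|\Omega|\to\theta=\beta/(1+\beta)$. Then $D_n$ converges in $L^1$ to a maximizer $D$ of the balanced problem, and it has the shape of $D$ for large $n$.*

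*Proof.* Put $q_n=\beta_n/(1+\beta_n)$. For $|E|=\delta_n$ and $\phi=1+a\psi_E$, inequality (2.2) gives
$$a^2\mathcal E(E)\ge V_n\big((\theta_n-q_n)|\Omega|+2a\mathcal E(E)-Ca^2\big). \tag{5.1}$$
Taking for $E$ a strip and for $a$ an arbitrarily small constant, we see that $V_n\to0$.

Normalize $u_n$ to have mean $1$, and write $u_n=1+V_n\psi_n$. Then
$$-\Delta\psi_n=(\mathbb 1_{D_n}-q_n)(1+V_n\psi_n). \tag{5.2}$$
So $\psi_n$ is bounded in $W^{2,q}$ for all $q<\infty$. Monotone sets are compact in $L^1$, hence $D_n\to D$ and $\psi_n\to\psi_D$ in $C^1$. Integrating (5.2) gives $(q_n-\theta_n)|\Omega|=V_n\int_{D_n}\psi_n$. With $a=V_n$, inequality (5.1) becomes
$$\mathcal E(E)\le\int_{D_n}\psi_n+CV_n=\mathcal E(D)+o(1).$$
Thus $D$ is a maximizer.

By Lemma 3.2, the vertices $P_1,P_2$ are not at the level of $\psi_D$ that defines $D$. If $D$ is a corner set or the complement of one, the same is therefore true of $D_n$ for large $n$.

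Let $D=S_h$. The interfaces $\Sigma_n$ converge to $\{y=h\}$ in $C^1$. The function $\phi_n=\partial_x\psi_n\in H^1(\Omega)$ vanishes on the vertical sides. Differentiating (5.2) and testing with $\phi_n$, we get from (3.6)
$$\int_\Omega|\nabla\phi_n|^2=V_n\int_\Omega(\mathbb 1_{D_n}-q_n)\phi_n^2+t_n\int_{\Sigma_n}\frac{\phi_n^2}{|\nabla\psi_n|}\le\Big(\frac{\Gamma(h)}{p(h)}+o(1)\Big)\int_\Omega|\nabla\phi_n|^2 .$$
Here we used that $t_n\to1$, and we flattened $\Sigma_n$ by a vertical change of variable $C^1$-close to the identity. By Lemma 3.5, $\phi_n=0$ for large $n$, so $D_n$ is a strip. ∎

### 5.2. The limit $\beta\to\infty$

**Proposition 5.2.** *Let $\beta_n\to\infty$ and $\delta_n\to\delta\in(0,|\Omega|)$. Then $D_n$ converges in $L^1$ to an optimal drop $D$, and it has the shape of $D$ for large $n$.*

*Proof.* **Step 1: convergence.** The convergence of the eigenvalues is due to [16]; we also need that of the eigenfunctions. Let $\int u_n^2=1$. By (2.1),
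$$\int_\Omega|\nabla u_n|^2\le\lambda_n\le M(\delta_n),\qquad\int_{\Omega\setminus D_n}u_n^2\le\frac1{1+\beta_n}.$$
Let $u$ be a weak $H^1$ limit and $D=\{u>0\}$. Then $|D\setminus D_n|\to0$, so $|D|\le\delta$ and $\int|\nabla u|^2\ge M(\delta)$. It follows that $D$ is an optimal drop, that $\lambda_n\to M(\delta)$, and that $u_n\to u$ strongly in $H^1$. Since $|D|=\delta$, also $D_n\to D$ in $L^1$. Finally $t_n\to0$, because $u$ takes arbitrarily small positive values.

We claim that $\liminf V_nt_n^2>0$. Multiplying (2.1) by $Y\cdot\nabla u_n$, with $Y\in C_c^\infty(\Omega;\mathbb R^2)$, gives
$$\int_\Omega\big(|\nabla u_n|^2-\lambda_nu_n^2+V_n\min(u_n,t_n)^2\big)\operatorname{div}Y=2\int_\Omega(\nabla Y)\nabla u_n\cdot\nabla u_n .$$
If $V_nt_n^2\to0$, the limit of this identity is $\int_\Sigma|\nabla u|^2\,Y\cdot\nu=0$ for all $Y$, which is false.

**Step 2: no thin parts.** Suppose that $u=0$ for $x>x_0$, and let $x_0<x_1<L_1$. We claim that $u_n(x_1,0)<t_n$ for large $n$. Otherwise take a nonzero $\zeta\in C_c^\infty(x_0,x_1)$. By monotonicity and $L^1$ convergence, (2.4) applies to every $x$ in the support of $\zeta$. The right side of (2.3) is $o(t_n)$, because $u_n\to0$ in $H^1(\{x>x_0\})$. Hence $t_n\sqrt{b_n}\to0$, which contradicts Step 1.

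Suppose instead that $u(L_1,y_0)>0$. Then $u_n(L_1,y_0)>t_n$ for large $n$. Otherwise $u_n\le t_n$ on $\{L_1\}\times(y_0,L_2)$, and the trace of $u$ would vanish there.

Both statements hold with $x$ and $y$ exchanged. They prove the proposition when $D$ is a quarter of a disk or the complement of a corner set. If $D=S_h$, they show that $D_n=\{y<\eta_n(x)\}$ with $\eta_n\to h$ uniformly.

**Step 3: the strip is straight.** Let $D=S_h$ and $\mu=\pi^2/(4h^2)$. By Theorem 1.7, $h\ge\pi L_1/j^2$, so
$$\frac\mu{k^2}\le\frac{j^4}{4\pi^2}<\frac78. \tag{5.3}$$
We omit the index $n$, and $o(1)$ refers to $n\to\infty$.

Let $e_1(a)<e_2(a)$ be the first two Neumann eigenvalues of $-\partial_y^2+V\mathbb 1_{\{y>a\}}$ on $(0,L_2)$, and let $\varphi_a>0$ be the normalized first eigenfunction. With $w_i=\sqrt{V-e_i}$, the matching condition at $y=a$ is
$$a\sqrt{e_i}+\arctan\Big(\frac{\sqrt{e_i}}{w_i}\coth\big(w_i(L_2-a)\big)\Big)=\Big(i-\frac12\Big)\pi .$$
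For $a$ near $h$, the second term tends to zero with all its derivatives in $(a,e_i)$. Thus $e_i(a)\to(2i-1)^2\pi^2/(4a^2)$ smoothly. Likewise $\varphi_a(y)=c(a)\cos(\sqrt{e_1}\,y)$ for $y<a$, and $c(a)\to\sqrt{2/a}$ smoothly. On $(0,h)$, the limits of $\varphi_a$ and $a\partial_a\varphi_a$ at $a=h$ are
$$\varphi=\sqrt{2/h}\,\cos\frac{\pi y}{2h},\qquad\chi=-\frac\varphi2-y\varphi'.$$
They are orthogonal in $L^2(0,h)$, with $\|\varphi\|^2=1$ and $\|\chi\|^2=\pi^2/12+1/4$.

Let $\bar h=\delta_n/L_1$ and write $\eta=\bar h(1+\xi)$. Multiplying $u_n$ by a constant, we can decompose
$$u_n(x,\cdot)=(1+\sigma(x))\varphi_{\eta(x)}+r(x,\cdot),\qquad r(x,\cdot)\perp\varphi_{\eta(x)},$$
with $\sigma$ of zero mean. The function $\xi$ has zero mean too. Both tend to zero uniformly, because $H^1(\Omega)$ embeds in $C([0,L_1];L^2(0,L_2))$. Set $R^2=\int(\sigma^2+\xi^2)\,dx$.

By (2.2) with $E=S_{\bar h}$ we have $\lambda\le e_1(\bar h)$. Hence (2.1) gives
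$$0\ge\int_\Omega(\partial_xu_n)^2+\int_0^{L_1}\big(e_1(\eta)-e_1(\bar h)\big)(1+\sigma)^2dx+(8\mu+o(1))\int_\Omega r^2. \tag{5.4}$$
By Taylor's formula and $\int\xi=0$, the middle term is $\mu\int(3\xi^2-4\sigma\xi)\,dx+o(1)R^2$.

Fix $h_0<h$. Let $\|\cdot\|_0$ be the $L^2$ norm on $(0,L_1)\times(0,h_0)$, and let a bar denote the mean in $x$. On this smaller rectangle,
$$u_n-\bar u_n=X+r-\bar r,\qquad\|X-\sigma\varphi-\xi\chi\|_0=o(1)R .$$
By Poincaré's inequality, the first and third terms of (5.4) add up to at least
$$k^2\|X+r-\bar r\|_0^2+(8\mu+o(1))\|r-\bar r\|_0^2\ge\mu\|X\|_0^2 .$$
The last step is the Cauchy–Schwarz inequality, since $\mu/k^2+1/8<1$ by (5.3). Therefore
$$\int_0^{L_1}\Big(\|\sigma\varphi+\xi\chi\|^2_{L^2(0,h_0)}+3\xi^2-4\sigma\xi\Big)dx\le o(1)R^2 .$$
For $h_0=h$ the integrand is $(\sigma-2\xi)^2+\frac{\pi^2-9}{12}\xi^2$. It is thus positive definite in $(\sigma,\xi)$ if $h_0$ is close enough to $h$. So $R=0$ for large $n$, and $D_n$ is a strip. ∎

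### 5.3. Extreme areas

For fixed $\beta$, the case $\delta\to0$ of the next result is contained in [21]. We need it uniformly in $\beta$.

**Proposition 5.3.** *If $\delta_n\to0$, then $D_n$ is a corner set for large $n$. If $\delta_n\to|\Omega|$, then $D_n$ is the complement of a corner set for large $n$.*

*Proof.* We omit $n$, and constants do not depend on it. Let $m\to0$ be the area of the small phase, $\gamma=Vm$, and $M=M(m)=\pi j^2/(4m)$. When we use (2.2), the small phase of the competitor is the quarter of a disk of area $m$ centered at the origin. We only treat $P_1$, since $P_2$ is handled in the same way.

**Case 1: $\delta\to0$ and $b\ge c>0$.** Suppose that $u(P_1)\ge t$, so that $u\ge t$ on the bottom side. The function $v=(u-t)^+$ satisfies
$$M\|v\|_2^2\le\|\nabla v\|_2^2=\lambda\int_Duv\le\lambda\|v\|_2\big(\|v\|_2+t\sqrt m\big).$$
Hence $(M-\lambda)\int_Du\le Mtm$. On the other hand, (2.4) applies to all $x$ outside a small interval, and (2.3) with $\zeta=1$ gives $ct\sqrt b\le\lambda\int_Du$. So
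$$\sqrt b\,(M-\lambda)\le C\lambda. \tag{5.5}$$
In particular $V\ge\lambda\ge cM$, that is, $\gamma\ge c$.

Test (2.2) with the eigenfunction of the quarter of a disk dilated by $1+a$, where $0<a\le1/2$. This gives $\lambda\le M(1-a+C\gamma a^3)$. Choosing for $a$ a small multiple of $\gamma^{-1/2}$, we get $M-\lambda\ge cM\gamma^{-1/2}$. By (5.5), $b\le C\gamma$. Thus $V=\lambda+b\le M+CVm$, so $\gamma$ is bounded, and so is $b$.

However, (2.2) gives $b\int\phi^2\ge\gamma-\int|\nabla\phi|^2$ for large $n$, for every fixed $\phi$ equal to $1$ near the origin. Such a $\phi$ can have arbitrarily small $H^1$ norm. This contradicts $\gamma\ge c$.

In the two remaining cases we normalize $u$ to have mean $1$ and put $d=\|\nabla u\|_2$. Given $K$, we also fix a smooth $g$ with zero mean, constant near the origin, such that $2g(0)-\int|\nabla g|^2>K$. It exists because points have zero capacity.

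**Case 2: $\delta\to0$ and $b\to0$.** Taking $\phi=1$ in (2.2) gives $\gamma\le b|\Omega|\to0$. Suppose that $u(P_1)\ge t$. The trace inequality on the bottom side gives $t\le1+Cd$. Moreover $\|(u-t)^+\|_2^2\le d^2/M$. Hence $\int_Du^2\le m(1+Cd)^2$, and
$$b|\Omega|\le b\int_\Omega u^2=V\int_Du^2-d^2\le\gamma+C\gamma^2 .$$
But (2.2) with $\phi=1+\gamma g$ gives $b|\Omega|\ge\gamma+K\gamma^2$ for large $n$. This is a contradiction if $K>C$.

**Case 3: $\delta\to|\Omega|$.** Now $\lambda\le M(\delta)\to0$. Since $d^2\le\lambda\int u^2\le\lambda(|\Omega|+Cd^2)$, also $d\to0$. Suppose that $u(P_1)\le t$, so that $u\le t$ on the side $\{x=L_1\}$. As before, $t\ge1-Cd$ and $\|(t-u)^+\|_2^2\le d^2/M$. Hence $\int_{\Omega\setminus D}u^2\ge m(1-Cd)$, and
$$\lambda|\Omega|=d^2+V\int_{\Omega\setminus D}u^2-\lambda\int_\Omega(u-1)^2\ge\frac{d^2}2+\gamma(1-Cd).$$
It follows that $\gamma\to0$ and $\lambda|\Omega|\ge\gamma-C\gamma^2$. But (2.2) with $\phi=1-\gamma g$ gives $\lambda|\Omega|\le\gamma-K\gamma^2$ for large $n$. This is again a contradiction if $K>C$. ∎

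*Proof of Theorem 1.3.* If the theorem is false, there is a sequence $(\beta_n,\delta_n)$ leaving every compact subset of $\mathcal P$, with optimal habitats that have none of the three shapes. Along a subsequence, $\delta_n\to\delta\in[0,|\Omega|]$. If $\delta$ is $0$ or $|\Omega|$, this contradicts Proposition 5.3. Otherwise, along a further subsequence, either $\beta_n\to\delta/(|\Omega|-\delta)$ or $\beta_n\to\infty$. The first possibility contradicts Proposition 5.1 and Theorem 1.5. The second contradicts Proposition 5.2 and Theorem 1.7. ∎

*Proof of Corollary 1.8.* We argue in the same way, along a sequence with $\beta_n\to\infty$ and $\delta_n$ in one of the three ranges. The limit $\delta$ differs from $\delta_1$ and $\delta_2$. The shape of $D_n$ is then given by Theorem 1.7 and Proposition 5.2 if $0<\delta<|\Omega|$, and by Proposition 5.3 otherwise. ∎
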